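# Wave operators in ℝ³ for large scaling-critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V$ in $\mathbb R^3$, with zero energy regular. Beceanu and Schlag proved that the wave operators are integrable superpositions of reflections and translations, and hence bounded on every $L^p$, when $V\in B^\beta$ with $\beta>1$. They asked whether this holds in the scaling-invariant space $\dot B^{1/2}$. We prove that it does, without smallness and in a larger, translation-invariant class. This covers all potentials with $|V(x)|\le C\langle x\rangle^{-2-\varepsilon}$. We also show that the exponent $1/2$ is sharp.

## 1. Introduction

Let $H_0=-\Delta$ and $H=H_0+V$ in $L^2(\mathbb R^3)$, with $V$ real, and let
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}.$$
Zero energy is *regular* if $f=-(-\Delta)^{-1}Vf$ has no nonzero bounded solution. Put
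$$\|V\|_{\dot B^\beta}=\sum_{j\in\mathbb Z}2^{j\beta}\|V\|_{L^2(2^j\le|x|<2^{j+1})}.$$
The space $B^\beta$ is defined in the same way, with the terms $j<0$ replaced by $\|V\|_{L^2(|x|<1)}$. The exponent $\beta=1/2$ is critical for the scaling $V\mapsto\lambda^2V(\lambda\,\cdot)$.

### Previous results

Assume that zero is regular.

- Yajima [Y] proved that $W_\pm$ are bounded on $L^p$, $1\le p\le\infty$, if $|V|\le C\langle x\rangle^{-5-\varepsilon}$.
- Beceanu [B] stated a structure formula for $V\in\dot B^{1/2}$. Beceanu and Schlag [BS1] report that [B] "is not entirely accurate". Their corrected theorem is formula (1) below for $V\in B^\beta$, $\beta>1$. This corresponds to pointwise decay $\langle x\rangle^{-5/2-\varepsilon}$.
- In [BS2] they proved (1) for potentials that are small in a scaling-invariant norm. That norm is not a pure size condition: its explicit majorant involves half a derivative on planes.

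In [BS2] they write that it is unclear whether (1) holds for $V\in\dot B^{1/2}$, and that $\beta=1$ could be optimal. They also ask for a scaling-invariant norm suited to large potentials. An earlier preprint, arXiv:math/0701148, also addresses critical decay, but its full text was not available to me. To my knowledge, [BS1] remains the best established result for general large potentials; see the recent review in [CMY, §1.3].

### New results

An *atom of radius $r$* is a function $U$ supported in a ball of radius $r$, with any centre, such that $r^{1/2}\|U\|_2\le1$. Let $\mathcal X$ be the space of sums $V=\sum c_jU_j$ of atoms, with norm $\|V\|_{\mathcal X}=\inf\sum|c_j|$. This norm is invariant under scaling and translations, $C_c^\infty$ is dense in $\mathcal X$, and
$$\dot B^{1/2}\subset\mathcal X\subset L^{3/2,1}.$$
Write $S_\omega x=x-2(x\cdot\omega)\omega$ for $\omega\in S^2$.

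**Theorem 1.** *Let $V\in\mathcal X$ be real, with zero regular. There are a measurable family of positive measures $\mu_\omega$ on $\mathbb R^3$ with $\int_{S^2}\mu_\omega(\mathbb R^3)\,d\omega<\infty$, and Borel functions $|\theta_\pm|\le1$, such that for all $f\in L^2$*
$$W_\pm f(x)=f(x)+\int_{S^2}\int_{\mathbb R^3}\theta_\pm(x,y,\omega)\,f(S_\omega x-y)\,\mu_\omega(dy)\,d\omega.\tag{1}$$
*In particular, $W_\pm$ and $W_\pm^*$ are bounded on $L^p$ for $1\le p\le\infty$. If $\|V\|_{\mathcal X}$ is below an absolute constant, the total mass is at most $C\|V\|_{\mathcal X}$.*

Formula (1) is the conclusion of [BS2, Theorem 1.1], with $g=\theta_\pm\mu_\omega\in L^1_\omega\mathcal M_yL^\infty_x$. So Theorem 1 answers both questions. We do not claim the further property, noted in [BS1], that $g$ depends on $x$ only through $x\cdot\omega$.

By intertwining, every $L^p\to L^q$ bound for $F(H_0)$ passes to $F(H)P_c$, where $P_c$ is the projection on the continuous subspace of $H$.

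**Theorem 2.** *There are real smooth potentials $V$, arbitrarily small in $L^{3/2,1}$ and with zero regular, such that*

- *$V\in B^\beta$ for every $\beta<1/2$, and $V\in L^p$ for every $p>1$;*
- *$W_\pm$ are unbounded on $L^\infty$.*

Thus $1/2$ is the exact threshold, and $\mathcal X$ cannot be replaced by $L^{3/2,1}$. By contrast, the $L^1\to L^\infty$ dispersive estimate holds for these potentials [BG].

### Method

Richard and Tiedra de Aldecoa [RT, Theorem 2.6] write $W_--1$ exactly as a product of three factors: a Fourier restriction operator, a universal singular operator, and an operator-valued function of the energy that carries all the dependence on $V$. They commute the singular factor past its neighbour, using an expansion in elementary tensors, and conclude that $W_-$ lies in an explicit operator algebra. They suggest that the factorization could be useful for mapping properties.

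Our argument resembles this scheme, with two differences. First, their singular factor is a superposition of dilations, and their commutation holds modulo compact operators on $L^2$. We use reflections and an exact commutation rule (Lemma 6). Second, we choose where the singular factor goes. In each term of the Born series we move it to *the atom of smallest radius*. That atom absorbs its neighbours at no cost (Lemma 4), which recovers the half power lost in [BS1].

This produces products of many reflections. A positivity argument reduces them to single reflections (Section 4). For large potentials, the remainder of the Born series has a three-factor form as in [RT], and we expand it in elementary tensors (Section 6).

## 2. Preliminaries

Write $e_\eta(x)=e^{i\eta\cdot x}$, $\hat f(\eta)=\int e_{-\eta}f$, and $\tau_yf(x)=f(x+y)$. For $\operatorname{Im}k\le0$, let $R_0(k)$ be convolution with $e^{-ik|x|}/(4\pi|x|)$. For $k\ge0$ this is $(H_0-k^2+i0)^{-1}$. It maps $L^{3/2,1}$ to $L^\infty$, and
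$$\|R_0(k)V\|_{\infty\to\infty}\le\kappa(V):=\sup_x\int\frac{|V(y)|}{4\pi|x-y|}\,dy\le C\|V\|_{L^{3/2,1}}.$$

We use two published results.

**(F1)** [BS1, §§3–4]. Let $V\in L^{3/2,1}$ be real, with zero regular. Then $W_\pm$ exist and $W_\pm W_\pm^*=P_c$. The operators $1+(H_0-\lambda\pm i\varepsilon)^{-1}V$ are invertible on $L^\infty$, with inverses bounded uniformly in $\lambda\ge0$ and $\varepsilon\ge0$. Here $\varepsilon=0$ denotes the boundary value.

**(F2)** [KRS]. For real $k\ne0$, $\|R_0(k)\|_{4/3\to4}\le C|k|^{-1/2}$.

Since $W_-f=\overline{W_+\bar f}$, we treat only $W_+$. Under (F1), for Schwartz $f$,
$$W_+f=(2\pi)^{-3}\int\hat f(\eta)\,\psi_\eta\,d\eta,\qquad\psi_\eta=(1+R_0(|\eta|)V)^{-1}e_\eta.\tag{2}$$
To recall why, take first $V\in C_c^\infty$. Duhamel's formula and Fubini's theorem give
$$\varepsilon\int_0^\infty e^{-\varepsilon t}e^{itH}e^{-itH_0}f\,dt=(2\pi)^{-3}\int\hat f(\eta)\big(1+(H_0-|\eta|^2+i\varepsilon)^{-1}V\big)^{-1}e_\eta\,d\eta.$$
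This extends to the given $V$ by approximation in $L^{3/2,1}$, using strong resolvent convergence on the left and (F1) on the right. Now let $\varepsilon\to0$.

## 3. An algebra of averages of reflections

The reflection in the plane $\{x\cdot\omega=t\}$ is $\sigma_{t,\omega}x=S_\omega x+2t\omega$. Isometries act on functions by composition. For $h\in L^1(\mathbb R\times S^2)$ define
$$E_hf(x)=\int_{S^2}\int_0^\infty h(x\cdot\omega+\rho,\omega)f(x+2\rho\omega)\,d\rho\,d\omega=\iint_{t>x\cdot\omega}h(t,\omega)f(\sigma_{t,\omega}x)\,dt\,d\omega.$$
Its integral kernel is
$$E_h(x,z)=\frac1{2|z-x|^2}\,h\Big(\frac{|z|^2-|x|^2}{2|z-x|},\frac{z-x}{|z-x|}\Big).\tag{3}$$

A *plane atom of radius $r$* is a function $h$ supported in $\{|t-a\cdot\omega|\le r\}$, for some $a\in\mathbb R^3$, with $r^{1/2}\|h\|_2\le1$. It satisfies $\|h\|_1\le\sqrt{8\pi}$. Also $\tau_yE_h=E_{h'}\tau_y$, where $h'(t,\omega)=h(t+y\cdot\omega,\omega)$ is a plane atom of the same radius.

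A *word of length $\ell\ge0$* is an operator $E_{h_1}\cdots E_{h_\ell}\tau_y$ with plane atoms $h_i$. A *mixture* of operators is an integral $\int P_\alpha\,d\mu(\alpha)$, where $\mu$ is a complex measure and the data defining $P_\alpha$ are jointly measurable. Its *mass* is the total variation of $\mu$. The decompositions below are explicit, so they depend measurably on parameters and can be inserted into mixtures.

Fix a large absolute constant $K\ge\sqrt{8\pi}$. It must exceed the constants in (6) and (9) below, which do not depend on $K$. For $r\ge0$, let $\mathcal P_r$ consist of the mixtures $P$ of words whose plane atoms all have radius at least $r$, with
$$\|P\|_r:=\inf\int K^{\ell(\alpha)}\,d|\mu|(\alpha)<\infty.$$
This is a Banach algebra, and $\|P\|_r\le\|P\|_{r'}$ for $r\le r'$. Allowing only words of length at least one defines an ideal $\mathcal P_r^+$. Norms of its elements are understood to be computed with such words.

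Each $P\in\mathcal P_0$ satisfies $|Pf(x)|\le\int|f(\gamma x)|\,d\lambda(\gamma)$ for a finite measure $\lambda$ on the isometry group. Hence $P$ is bounded on every $L^p$ and on $L^{3/2,1}$, and it preserves bounded pointwise convergence. For Schwartz $f$ we have $Pf=(2\pi)^{-3}\int\hat f(\eta)Pe_\eta\,d\eta$. So $P$ is determined by its *symbol* $\eta\mapsto Pe_\eta$.

The next lemma is an atomic form of the known formula for the first Born term [Y, BS1].

**Lemma 3.** *Let $U$ be an atom of radius $r$, and set*
$$L_U(t,\omega)=\frac{i}{(2\pi)^3}\int_0^\infty\hat U(s\omega)e^{ist}s\,ds.\tag{4}$$
*Then $E_{L_U}\in\mathcal P_r^+$, $\|E_{L_U}\|_r\le CK$, and $E_{L_U}e_\eta=-R_0(|\eta|)Ue_\eta$.*

*Proof.* Plancherel's theorem in $s$ defines (4) and gives $\|L_U\|_2=C\|U\|_2$. Let $a$ be the centre of the supporting ball. For $|t-a\cdot\omega|\ge2r$,
$$|L_U(t,\omega)|=C\Big|\int\frac{U(y)}{(t-y\cdot\omega)^2}\,dy\Big|\le\frac{Cr}{|t-a\cdot\omega|^2}.$$
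A dyadic decomposition therefore gives $L_U=C\sum_{j\ge1}2^{-j}h_j$, where $h_j$ is a plane atom of radius $2^jr$. This proves the norm bound.

By density, it suffices to check the symbol for $U\in C_c^\infty$. In polar coordinates $\xi=s\omega$,
$$\frac{-1}{|\xi+\eta|^2-|\eta|^2+i\varepsilon}=\frac is\int_0^\infty e^{i\rho(s+2\omega\cdot\eta)}e^{-\varepsilon\rho/s}\,d\rho.$$
Multiply by $(2\pi)^{-3}\hat U(\xi)e^{i(\xi+\eta)\cdot x}$ and integrate in $\xi$. For fixed $x$, two integrations by parts show that the $s$-integral is $O(\langle\rho\rangle^{-2})$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$ gives the identity. ∎

**Lemma 4 (absorption).** *Let $U$ be an atom of radius $r$, and let $P,P'\in\mathcal P_r$. There is an operator $\Gamma(PUP')\in\mathcal P_r^+$ with*
$$\Gamma(PUP')e_\eta=-R_0(|\eta|)PUP'e_\eta,\qquad\|\Gamma(PUP')\|_r\le C_0\|P\|_r\|P'\|_r,\tag{5}$$
*where $C_0$ is an absolute constant.*

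*Proof.* Let $h$ be a plane atom of radius $R\ge r$, and put $U_{\rho,\omega}(x)=U(x)h(x\cdot\omega+\rho,\omega)$. As operators,
$$UE_h=\int_{S^2}\int_0^\infty U_{\rho,\omega}\,\tau_{2\rho\omega}\,d\rho\,d\omega,\qquad E_hU=\int_{S^2}\int_0^\infty\tau_{2\rho\omega}\,U_{-\rho,\omega}\,d\rho\,d\omega.$$
For each $\omega$, the function $U_{\rho,\omega}$ vanishes unless $\rho$ lies in an interval of length $2R+2r\le4R$. By Cauchy–Schwarz,
$$\int_{S^2}\int_{\mathbb R}\|U_{\rho,\omega}\|_2\,d\rho\,d\omega\le(16\pi R)^{1/2}\|h\|_2\|U\|_2\le C\|U\|_2.\tag{6}$$
Each $U_{\rho,\omega}$ is supported in the same ball as $U$. So $UE_h$ and $E_hU$ are mixtures, of mass at most $K$, of operators $U'\tau_y$ with $U'$ an atom of the same radius $r$.

Iterate along the words in $P$ and $P'$, moving translations to the right. This gives $PUP'=\int U_\alpha\tau_{y_\alpha}\,d\mu$, with atoms $U_\alpha$ of radius $r$ and mass at most $2\|P\|_r\|P'\|_r$. Define $\Gamma(PUP')=\int E_{L_{U_\alpha}}\tau_{y_\alpha}\,d\mu$. Since $\tau_ye_\eta=e^{i\eta\cdot y}e_\eta$, Lemma 3 gives (5). ∎

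## 4. Reduction to single reflections

**Proposition 5.** *Every $P\in\mathcal P_0^+$ has the form of the integral term in (1), with total mass at most $C\|P\|_0$.*

*Proof.* Call $h$ *even* if $h(-t,-\omega)=h(t,\omega)$. For even $h$ the cutoff in $E_h$ disappears:
$$E_h=\tfrac12\iint h(t,\omega)\,\sigma_{t,\omega}\,dt\,d\omega.\tag{7}$$
Every plane atom is bounded in modulus by twice a nonnegative even one.

A *box of aperture* $\varepsilon\in(0,1]$ is an even function of the form
$$b=r^{-1}\varepsilon^{-2}\,\mathbf 1\{|t-a\cdot\omega|\le r,\ |\omega\times e|\le\varepsilon\},\qquad r>0,\ a\in\mathbb R^3,\ e\in S^2.$$
Call $g$ *basic* if it is a nonnegative even plane atom, or if $g=\varepsilon^{7/8}b$ for a box $b$ of aperture $\varepsilon$. Basic functions satisfy $\|g\|_1\le C$.

For an integral operator $P$, let $N(P)$ be the infimum of the masses of positive mixtures of operators $E_g\tau_y$, with $g$ basic, whose kernels dominate $|P(x,z)|$ almost everywhere. Multiplying $P$ by a translation on either side, or conjugating it by a dilation, does not change $N(P)$.

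*Step 1. For every reflection $\sigma$ and every box $b$ of aperture $\varepsilon$,*
$$N(\sigma E_b)+N(E_b\sigma)\le C\varepsilon^{-7/4}.\tag{8}$$

We have $E_b\sigma=\sigma E_{b'}$ for a box $b'$ of the same aperture, so it suffices to treat $\sigma E_b$. By the invariances of $N$, we may assume $a=0$, $r=1$ and $\sigma=S_\nu$. The kernel of $\sigma E_b$ is then $E_b(w,z)$, where $w=S_\nu x$.

Let $(t,\omega)$ and $(t',\omega')$ be the arguments of $h$ in (3) for the pairs $(x,z)$ and $(w,z)$. Put $d=|z-w|/|z-x|$. Since $|w|=|x|$ and $w-x\in\mathbb R\nu$,
$$t=d\,t',\qquad\omega-d\,\omega'\in\mathbb R\nu.$$
Choose a unit vector $e'$ orthogonal to $\nu$ and $e$. If $b(t',\omega')\ne0$, it follows that
$$|t|\le d,\qquad|\omega\times\nu|\le d,\qquad|\omega\cdot e'|\le\varepsilon d.$$
Rounding $d$ up to a power of two, (3) gives the kernel inequality
$$S_\nu E_b\le4\varepsilon^{-2}\sum_{\delta\in2^{\mathbb Z}}E_{g_\delta},\qquad g_\delta=\delta^{-2}\,\mathbf 1\{|t|\le\delta,\ |\omega\times\nu|\le\delta,\ |\omega\cdot e'|\le\varepsilon\delta\}.$$
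The set of directions in $g_\delta$ has area at most $C\varepsilon\min(\delta^2,\delta)$. Viewing $g_\delta$ as a multiple of a plane atom of radius $\delta$, we get
$$N(E_{g_\delta})\le\delta^{1/2}\|g_\delta\|_2\le C\varepsilon^{1/2}\min(1,\delta^{-1/2}).$$
For $\delta\le1$, the function $g_\delta$ is also at most $\delta$ times a box of aperture $\delta$, so $N(E_{g_\delta})\le\delta^{1/8}$. For these $\delta$, the geometric mean of the two bounds is $C\varepsilon^{1/4}\delta^{1/16}$. Summing over all $\delta$ proves (8).

*Step 2. For every plane atom $h$ and every basic $g$,*
$$N(E_h)\le C,\qquad N(E_hE_g)\le C.\tag{9}$$

We may assume that $h$ is nonnegative and even, and then the first bound is clear. Let $r$ be the radius of $h$. Put $\tilde h=rh^2$, and let $b_h$ be the box of aperture one with the same centre and radius as $h$. Then $h=(b_h\tilde h)^{1/2}$ and $\|\tilde h\|_1\le1$. By (7), $E_{\tilde h}$ is a positive mixture of reflections of mass at most one.

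If $g$ is a plane atom, then $h\otimes g\le\frac12(b_h\otimes\tilde g+\tilde h\otimes b_g)$. Hence
$$E_hE_g\le\tfrac12(E_{b_h}E_{\tilde g}+E_{\tilde h}E_{b_g}),$$
and (8) with aperture one applies to both terms.

If $g=\varepsilon^{7/8}b$, use $h\le\frac12(\lambda b_h+\lambda^{-1}\tilde h)$ for $\lambda>0$. Regard $E_b$ as a mixture of reflections in $E_{b_h}E_b$, and $E_{\tilde h}$ as such a mixture in $E_{\tilde h}E_b$. Then (8) gives
$$N(E_hE_b)\le C(\lambda+\lambda^{-1}\varepsilon^{-7/4}).$$
The choice $\lambda=\varepsilon^{-7/8}$ proves (9).

*Step 3.* By (9) and induction, a word of length $\ell\ge1$ has $N\le K^\ell$. So $P$ has an integral kernel with $|P(x,z)|\le J(x,z)$, where $J=\int E_{g_\alpha}\tau_{y_\alpha}\,d\mu$ is a positive mixture with basic $g_\alpha$ and mass at most $2\|P\|_0$. By (7),
$$Jf(x)=\int_{S^2}\int f(S_\omega x-y)\,\mu_\omega(dy)\,d\omega,$$
where $\mu_\omega$ is the image of $\frac12g_\alpha(t,\omega)\,dt\,d\mu(\alpha)$ under $(t,\alpha)\mapsto-2t\omega-y_\alpha$. Write $P(x,z)=\vartheta(x,z)J(x,z)$ with $\vartheta$ Borel and $|\vartheta|\le1$. Finally, set $\theta(x,y,\omega)=\vartheta(x,S_\omega x-y)$. ∎

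By (2) and Proposition 5, Theorem 1 will follow once we show that $\psi_\eta-e_\eta$ is the symbol of an element of $\mathcal P_0^+$.

## 5. The Born series

**Lemma 6 (commutation).** *Let $P,P'\in\mathcal P_0$ and $U\in\mathcal X$ satisfy $Pe_\xi=-R_0(|\xi|)UP'e_\xi$ for all $\xi$. Then for $k\ge0$, as maps $L^{3/2,1}\to L^\infty$,*
$$PR_0(k)+R_0(k)UP'R_0(k)=R_0(k)P.$$

*Proof.* We have $(H_0-|\xi|^2)Pe_\xi=-UP'e_\xi$ in the sense of distributions. Hence $H_0Pv=PH_0v-UP'v$ for Schwartz $v$. Take $v=R_0(k)u$, with $u$ Schwartz and $\operatorname{Im}k<0$. Then
$$(H_0-k^2)Pv=Pu-UP'v.$$
Apply $R_0(k)$, and let $k$ tend to the real axis using dominated convergence. All three terms of the resulting identity are bounded from $L^{3/2,1}$ to $L^\infty$, so it extends by density. ∎

**Proposition 7.** *There is an absolute constant $C_1$ with the following property. For $n\ge1$ and $V_1,\dots,V_n\in\mathcal X$, the function*
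$$(-R_0V_1)\cdots(-R_0V_n)e_\eta,\qquad R_0=R_0(|\eta|),$$
*is the symbol of an element of $\mathcal P_0^+$ of norm at most $C_1^n\prod_i\|V_i\|_{\mathcal X}$.*

*Proof.* Define power series $w(s)=\sum w_ns^n$ and $z(s)=\sum z_ns^n$ by
$$w=1+C_0\,s\,w^2z,\qquad z=\frac1{2-w}=\sum_{l\ge0}(w-1)^l.$$
These equations determine nonnegative coefficients recursively, with $w_0=z_0=1$. By the implicit function theorem, $w$ is holomorphic near $0$. Hence $w_n\le C_1^n$ for some $C_1$.

By multilinearity it suffices to treat atoms $U_1,\dots,U_n$. Let $r$ be their smallest radius. We prove by induction on $n$ that the required operator exists in $\mathcal P_r^+$ and has norm at most $w_n$.

For $0<j-i<n$, let $W_{ij}$ be the operator belonging to the string $U_{i+1},\dots,U_j$. Put $W_{ii}=1$, and $W_{ij}=0$ for $i>j$. By induction, $\|W_{ij}\|_r\le w_{j-i}$ for $0\le j-i<n$.

Choose $m$ such that $U_m$ has radius $r$. Consider matrices indexed by $0\le i,j\le m-1$. Let $\mathbf W=(W_{ij})$, and let $\mathbf U$ have entries $\mathbf U_{i,i+1}=U_{i+1}$ and zeros elsewhere. The matrix $\mathbf W$ is unitriangular. Its inverse $\mathbf Z=\sum_l(1-\mathbf W)^l$ therefore satisfies $\|Z_{ij}\|_r\le z_{j-i}$ for $i\le j$.

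For $i<j$, apply Lemma 6 with $P=W_{ij}$, $P'=W_{i+1,j}$ and $U=U_{i+1}$. Together these identities say that
$$(1+R_0\mathbf U)\mathbf WR_0=R_0\mathbf W.$$
Since $R_0\mathbf U$ is nilpotent, this gives $(1+R_0\mathbf U)^{-1}R_0=\mathbf WR_0\mathbf Z$. The $(0,m-1)$ entry is
$$(-R_0U_1)\cdots(-R_0U_{m-1})R_0=\sum_{j=0}^{m-1}W_{0j}R_0Z_{j,m-1}.$$
Apply this to $-U_mW_{mn}e_\eta\in L^{3/2,1}$. The required symbol is then that of
$$W_{0n}:=\sum_{j=0}^{m-1}W_{0j}\,\Gamma\big(Z_{j,m-1}U_mW_{mn}\big).$$
Lemma 4 applies because $U_m$ has the smallest radius. It gives
$$\|W_{0n}\|_r\le C_0\sum_{j=0}^{m-1}w_jz_{m-1-j}w_{n-m}\le C_0\sum_{a+b+c=n-1}w_az_bw_c=w_n.\qquad∎$$

For small $\|V\|_{\mathcal X}$ we may now sum $\psi_\eta=\sum_n(-R_0V)^ne_\eta$. This proves Theorem 1 in that case, including the bound on the mass.

## 6. Large potentials

Split $V=V'+V_0$, where $V_0\in C_c^\infty$ is supported in a ball $\Omega$ centred at $0$, and $\|V'\|_{\mathcal X}$ is below a small absolute constant. In this section constants may depend on $V$ and on the splitting. For real $k$ put
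$$R'(k)=(1+R_0(k)V')^{-1}R_0(k),\qquad\psi'_\eta=(1+R_0(|\eta|)V')^{-1}e_\eta.$$
On $L^2(\Omega)$ define $G(k)=\mathbf 1_\Omega R'(k)\mathbf 1_\Omega$ and $Q(k)=-G(k)V_0$.

### 6.1. The function of the energy

Let $\mathfrak S$ be the Hilbert–Schmidt class on $L^2(\Omega)$. For $s=0,1$, let $\mathcal A^s$ be the space of functions $F(k)=\int_{\mathbb R}e^{-ik\rho}\Theta(\rho)\,d\rho$ with
$$\|F\|_{\mathcal A^s}=\int(1+|\rho|)^s\|\Theta(\rho)\|_{\mathfrak S}\,d\rho<\infty.$$
Thus $\|F\|_{\mathcal A^1}=\|F\|_{\mathcal A^0}+\|\partial_kF\|_{\mathcal A^0}$.

For $m\in\mathbb Z$, let $|F|_m$ be the infimum of the $\mathcal A^0$ norms of functions equal to $F$ on $[m-1,m+1]$. This seminorm is submultiplicative. Since $\mathfrak S$ is a Hilbert space, Plancherel and Cauchy–Schwarz give $\|F\|_{\mathcal A^0}^2\le C\|F\|_{L^2}\|\partial_kF\|_{L^2}$. After a cutoff,
$$|F|_m^2\le C\sup_{|k-m|\le2}\|F\|_{\mathfrak S}\cdot\sup_{|k-m|\le2}\big(\|F\|_{\mathfrak S}+\|\partial_kF\|_{\mathfrak S}\big).\tag{10}$$

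**Lemma 8.**

1. *$G\in C^1(\mathbb R;\mathfrak S)$, and $|G|_m+|\partial_kG|_m\le C$ uniformly in $m$.*
2. *$\|G(k)\|_{2\to2}\le C\langle k\rangle^{-1/3}$.*
3. *$1-Q(k)$ is invertible, with inverse bounded uniformly in $k\in\mathbb R$.*

*Proof.* (1) Expand $G=\sum_{n\ge0}(-1)^nG_n$, where $G_n=\mathbf 1_\Omega R_0(V'R_0)^n\mathbf 1_\Omega$. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to one near $[-1,1]$. All derivatives of $G_0$ are bounded in $\mathfrak S$, so $\|\chi(\cdot-m)G_0\|_{\mathcal A^1}\le C$.

For $y\in\mathbb R^3$, define $q(k,y)\in L^2(\Omega)$ by
$$q(k,y)(x)=\langle y\rangle\frac{e^{-ik(|x-y|-|y|)}}{4\pi|x-y|}.$$
This function and each of its $k$-derivatives are bounded in $L^2(\Omega)$, uniformly in $(k,y)$. Hence $\chi(k-m)\,q(k,y)\otimes q(k,y')$ is bounded in $\mathcal A^1$, uniformly in $m,y,y'$. For $n\ge1$,
$$G_n(k)=\int e^{-ik\rho}\,q(k,x_1)\otimes q(k,x_n)\,\frac{V'(x_1)\cdots V'(x_n)\,dx_1\cdots dx_n}{\langle x_1\rangle\langle x_n\rangle\prod_{i<n}4\pi|x_i-x_{i+1}|},$$
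where $\rho=|x_1|+\sum_{i<n}|x_i-x_{i+1}|+|x_n|$. The exponential increases the $\mathcal A^1$ norm by a factor of at most
$$1+\rho\le2\Big(\langle x_1\rangle+\sum_{i<n}|x_i-x_{i+1}|+\langle x_n\rangle\Big).$$
As in Rodnianski and Schlag [RS], each of these $n+1$ summands cancels one denominator. Integrating successively away from the cancelled factor bounds the remaining integral by $C\kappa(V')^n$. Thus
$$\|\chi(\cdot-m)G_n\|_{\mathcal A^1}\le C(n+1)\kappa(V')^n,$$
which is summable.

(2) On $L^2(\Omega)$, the operator $R_0(k)$ has norm $O(1)$ into $L^\infty$, and norm $O(|k|^{-1/2})$ into $L^4$ by (F2). So its norm into $L^6$ is $O(|k|^{-1/3})$. By the Hardy–Littlewood–Sobolev inequality, $\|R_0V'\|_{6\to6}\le C\|V'\|_{3/2}\le\frac12$. This proves the bound for $|k|\ge1$, and part (1) covers $|k|\le1$.

(3) Suppose $u=Q(k)u$. Then $\varphi=-R'(k)V_0u$ is bounded, equals $u$ on $\Omega$, and satisfies $(1+R_0(k)V)\varphi=0$. By (F1), $u=0$. Since $Q(k)$ is compact, $1-Q(k)$ is invertible. Uniformity follows from continuity and part (2). ∎

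Let $\mathcal FL^1(Y)$ denote the Fourier transforms of integrable functions on $\mathbb R^3$ with values in a Banach space $Y$.

**Lemma 9.** *Put $T(k)=V_0Q(k)^{100}(1-Q(k))^{-1}$. Then $\langle\eta\rangle^4T(|\eta|)\in\mathcal FL^1(\mathfrak S)$.*

*Proof.* Write $(1-Q)^{-1}=1+M$. Then
$$M=Q(1-Q)^{-1},\qquad\partial_kM=(1+M)(\partial_kQ)(1+M),$$
and both are bounded in $\mathfrak S$. By (10), $|M|_m\le C$. The formula for the derivative then gives $|\partial_kM|_m\le C$.

By Lemma 8, $\|Q(k)^2\|_{\mathfrak S}\le C\langle k\rangle^{-1/3}$, so (10) gives $|Q^2|_m\le C\langle m\rangle^{-1/6}$. The function $T$, and each term in the Leibniz expansion of $\partial_kT$, contains at least 49 undifferentiated factors $Q^2$. Therefore
$$|T|_m+|\partial_kT|_m\le C\langle m\rangle^{-8}.$$
A partition of unity now shows that $(1+k)^2(1+k^2)^2T(k)\in\mathcal A^1$.

It remains to prove the scalar bound
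$$\big\|(1+|\eta|)^{-2}e^{-i\rho|\eta|}\big\|_{\mathcal FL^1}\le1+|\rho|.\tag{11}$$
For $\operatorname{Re}\zeta>0$, the function $e^{-\zeta|\eta|}$ is the Fourier transform of the Poisson kernel $\pi^{-2}\zeta(\zeta^2+|y|^2)^{-2}$. The $L^1$ norm of this kernel is
$$\frac{4|\zeta|}\pi\int_0^\infty\frac{r^2\,dr}{(r^2+\zeta^2)(r^2+\bar\zeta^2)}=\frac{|\zeta|}{\operatorname{Re}\zeta}.$$
The function in (11) equals $\int_0^\infty se^{-s}e^{-(s+i\rho)|\eta|}\,ds$, so (11) follows. ∎

### 6.2. Proof of Theorem 1

Iterating $\psi_\eta=\psi'_\eta-R'(|\eta|)V_0\psi_\eta$ gives
$$\psi_\eta=\sum_{n=0}^{100}(-R'(|\eta|)V_0)^n\psi'_\eta-R'(|\eta|)\,T(|\eta|)\,(\psi'_\eta|_\Omega).\tag{12}$$
Expand $R'$ and $\psi'$ in powers of $V'$. By Proposition 7, the finite sum is the symbol of an element of $1+\mathcal P_0^+$. In the same way, for $u\in L^2(\Omega)$ the function $-R'(|\eta|)ue_\eta$ is the symbol of an operator
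$$P_u\in\mathcal P_0^+,\qquad\|P_u\|_0\le C\|u\|_2.$$

The last term of (12) is the three-factor expression mentioned in the introduction. We claim that
$$F(\eta):=e_{-\eta}\,T(|\eta|)(\psi'_\eta|_\Omega)\in\mathcal FL^1(L^2(\Omega)).\tag{13}$$
Since $\psi'$ is the symbol of an element of $\mathcal P_0$, for almost every $w$ the function $\eta\mapsto\psi'_\eta(w)$ is the Fourier transform of a measure of mass at most $C$. Write $T(k;x,w)$ for the kernel of $T(k)$. Minkowski's inequality, Cauchy–Schwarz in $w$, and Lemma 9 give
$$\big\|\langle\eta\rangle^4T(|\eta|)(\psi'_\eta|_\Omega)\big\|_{\mathcal FL^1(L^2)}\le C\int_\Omega\big\|\langle\eta\rangle^4T(|\eta|;\cdot,w)\big\|_{\mathcal FL^1(L^2)}\,dw<\infty.$$
Also,
$$\langle\eta\rangle^{-4}e_{-\eta}(x)=\frac1{8\pi}\int e^{i\eta\cdot y}e^{-|x+y|}\,dy$$
belongs to $\mathcal FL^1(C(\overline\Omega))$. Multiplying these two functions proves (13).

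Every Bochner integrable function is an absolutely convergent sum of elementary tensors. Thus
$$F(\eta)=\sum_ja_j(\eta)u_j,\qquad\sum_j\|a_j\|_{\mathcal FL^1}\|u_j\|_2<\infty.$$
The Fourier multiplier $a_j(-i\nabla)$ is a mixture of translations of mass $\|a_j\|_{\mathcal FL^1}$. So the last term of (12), including its sign, is the symbol of
$$\sum_jP_{u_j}\,a_j(-i\nabla)\in\mathcal P_0^+.$$
By (2), $W_+\in1+\mathcal P_0^+$. Proposition 5 gives (1), and the $L^p$ bounds follow from Minkowski's inequality and duality. ∎

## 7. Proof of Theorem 2

**The potential.** Write $y=(y_1,y')\in\mathbb R\times\mathbb R^2$. Fix a nonzero $\phi\in C_c^\infty((1,2))$ with $\phi\ge0$, and a real $u\in C_c^\infty(\mathbb R^2)$ with $\int u=1$. For large $D$ set
$$U_D(y)=\frac{\log D}D\,\phi(y_1/D)\cos(y_1)\,u(y').$$
Direct estimates give
$$\|U_D\|_p\le CD^{1/p-1}\log D,\qquad\|U_D\|_{L^{3/2,1}}\le CD^{-1/3}\log D,$$
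$$\|U_D\|_{B^\beta}\le C_\beta D^{\beta-1/2}\log D,\qquad\kappa(U_D)\le CD^{-1}\log^2D.$$
Let $V=\sum_nU_{D_n}$, with $D_1$ large and $D_{n+1}\ge D_n^3$. Then $V$ has the stated size properties, and $\sum_n\kappa(U_{D_n})\le\frac12$. Hence zero is regular for $V$ and for all partial sums, and $|\psi_\eta|\le2$.

Let $A_n$ be the $L^\infty$ operator norm of the wave operator $W_+$ for $\sum_{j<n}U_{D_j}$. It is finite by Theorem 1. Choose the sequence recursively so that also $\log D_n\ge nA_n$.

**Reduction to the first Born term.** Fix a large $n$. Put $D=D_n$ and $x=(-D,0,0)$. Write $V=V^-+U_D+V^+$, where $V^-$ and $V^+$ contain the earlier and the later terms. Then
$$\|V^-\|_1\le C\log D,\qquad\kappa(V^+)\le CD^{-2}.$$
The support of $V^-$ is at distance at least $D/2$ from $x$ and from $\operatorname{supp}U_D$.

Let $\psi^-_\eta$ be the function in (2) for $V^-$. We have
$$\psi_\eta=\psi_\eta^--(1+R_0V^-)^{-1}R_0(U_D+V^+)\psi_\eta.$$
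Evaluate this at $x$ and make three replacements.

- Dropping $V^+$ costs $O(D^{-2})$.
- Replacing $(1+R_0V^-)^{-1}=1-R_0V^-(1+R_0V^-)^{-1}$ by $1$ costs $O(D^{-1}\|V^-\|_1\kappa(U_D))$.
- On $\operatorname{supp}U_D$ we have $|\psi_\eta-e_\eta|=|R_0V\psi_\eta|\le CD^{-1}\log^2D$. So replacing $U_D\psi_\eta$ by $U_De_\eta$ costs $O(D^{-2}\log^4D)$.

These bounds are uniform in $\eta$. For $f\in C_c^\infty$, formula (2) defines a continuous function. Lemma 3, applied to a multiple of $U_D$, therefore gives
$$\|W_+f\|_\infty\ge|E_{L_{U_D}}f(x)|-A_n\|f\|_\infty-CD^{-2}(\log D)^4\|\hat f\|_1.\tag{14}$$

**The test function.** We have
$$\hat U_D(\xi)=\tfrac12(\log D)\big[\hat\phi(D(\xi_1-1))+\hat\phi(D(\xi_1+1))\big]\hat u(\xi').$$
For $\omega=(\omega_1,\omega')$ with $\omega_1\ge\frac12$, substitute $s=(1+v/D)/\omega_1$ in (4). The function $\hat\phi$ decays rapidly, and $s\mapsto s\hat u(s\omega')$ is uniformly Lipschitz. Hence, uniformly in $t$,
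$$L_{U_D}(t,\omega)=\frac{i\log D}{8\pi^2D\omega_1^2}\,\hat u\Big(\frac{\omega'}{\omega_1}\Big)\phi\Big(\frac t{D\omega_1}\Big)e^{it/\omega_1}+O(D^{-2}\log D).\tag{15}$$

Fix a nonzero smooth $\zeta\ge0$ on $S^2$, supported where $\omega_1\ge\frac12$ and $\operatorname{Re}\hat u(\omega'/\omega_1)\ge\frac12$. Define $f$ in polar coordinates about $x$ by
$$f(x+2\rho\omega)=\zeta(\omega)\,\phi\Big(\frac t{D\omega_1}\Big)e^{-it/\omega_1},\qquad t=\rho+x\cdot\omega=\rho-D\omega_1.$$
This function is supported where $D\le\rho\le3D$. Its phase is, up to a constant, homogeneous of degree one about $x$. Hence $\|f\|_{C^2}\le C$, and
$$\|\hat f\|_1\le C\|f\|_{H^2}\le CD^{3/2}.$$
The oscillation of $f$ cancels that in (15), so $|E_{L_{U_D}}f(x)|\ge c\log D$ with $c>0$ independent of $n$. Now (14) gives
$$\|W_+f\|_\infty\ge(c-C/n)\log D_n-CD_n^{-1/2}\log^4D_n\longrightarrow\infty,$$
while $\|f\|_\infty\le C$. ∎

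**Remark.** The same example shows that the local exponent $2$ cannot be lowered in the small-potential estimate. The potentials $D^2U_D(D\,\cdot)$ are supported in a fixed ball and tend to zero in $L^q$ for every $q<2$. By scaling, and the argument above with $V^\pm=0$, the $L^\infty$ norms of their wave operators tend to infinity.
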